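\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Two-fold Product Powers]{A Short Proof of the Adams--Silva Theorem on Ergodic Two-fold Product Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A40; Secondary 37A05}
\keywords{Infinite measure-preserving, rank-one, conservative, ergodic index}

\begin{abstract}
Adams and Silva showed that for any $R_1\subset R_2\subset\Q\cap(0,1)$ there is a rank-one infinite measure-preserving transformation $T$ such that, for natural numbers $p<q$, the product $T^p\times T^q$ is ergodic exactly when $\frac pq\in R_1$ and conservative exactly when $\frac pq\in R_2$. We give a short self-contained proof. At each stage the subcolumns are placed at the values of four polynomials at one large integer, and the unwanted ratios are excluded by comparing leading coefficients.

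The method also yields explicit rank-one transformations of any finite ergodic index with infinite conservative index.
\end{abstract}

\maketitle

\section{Introduction}

All transformations in this paper are invertible and preserve a nonatomic $\sigma$-finite measure on a standard Borel space. We say that two sets {\bf meet} if their intersection has positive measure. A transformation $S$ is {\bf conservative} if every set $F$ of positive measure meets $S^mF$ for some $m>0$, and {\bf ergodic} if every invariant set is null or has null complement. We write $\N=\{1,2,\dots\}$.

For a finite measure, ergodicity of $T\times T$ forces ergodicity of every product of nonzero powers of $T$. Kakutani and Parry \cite{KaPa63} found that in infinite measure $T$ can have {\bf ergodic index $k$}, meaning that its $k$-fold Cartesian power is ergodic and its $(k+1)$-fold power is not. Adams, Friedman and Silva \cite{AdFrSi01} built a rank-one $T$ with all Cartesian powers ergodic and with $T\times T^2$ not conservative. The main theorem of Adams and Silva \cite{AdSi15} says that the ratios $\frac pq\in(0,1)$ for which $T^p\times T^q$ is ergodic can form any set $R_1$ of rationals. In its full form, it also allows the ratios for which the product is conservative to be any set $R_2\supset R_1$.

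In this paper we give a short proof of the full form (Corollary~\ref{main}). The proof in \cite{AdSi15} has three parts, which we replace as follows.
\begin{enumerate}
\item Non-conservativity is proved there by comparing ten intervals of return times case by case, and non-ergodicity by a variant of that argument. Here return times are treated as polynomials. One comparison of leading coefficients produces a quantity that is constant along orbits, and both conclusions follow.
\item The parameters are chosen there by enumerating the wanted and the unwanted ratios and controlling the distances between them. Here each stage has one free parameter, which only needs to be large.
\item Ergodicity is proved there by arranging every offset between two products of levels. Here an offset of one spacer is enough.
\end{enumerate}

We keep from \cite{AdFrSi01,AdSi15} the layout of four subcolumns with a long middle gap, and the density argument of Lemma~\ref{return}. The closest later work we know is that of Ryzhikov \cite{Ry22}. He uses four subcolumns and weak limits of powers to build flows for which $T_t\times T_{ct}$ has singular spectrum for one countable set of ratios $c$ and is dissipative for another. Undoing the stages from the last to the first, as we do in Theorem~\ref{negative}, is a device also used by Danilenko \cite{Da16} for Cartesian powers. The single extra spacer goes back to Chacon's transformation, and Lemma~\ref{invariance} is a standard argument of the kind used for essential values of cocycles \cite{Sc77}. For the related problem of prescribing the recurrent directions of a $\Z^d$-action, see \cite{JoSa,Da17}.

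The last section, which is not needed for the main theorem, treats the second result of \cite{AdSi15}. It states that for each $k$ there is a rank-one transformation of ergodic index $k$ with {\bf infinite conservative index}, that is, with all Cartesian powers conservative. Danilenko \cite{Da16} shortened the original proof, and Loh, Silva and Athiwaratkun \cite{LoSiAt} showed that two gaps differing by one, together with the Borel--Cantelli lemma, suffice for the ergodic half. We combine their ideas with the lemmas of Section~\ref{twofold} in an example given by a single formula.

\section{Two-fold Products}\label{twofold}

Fix $R_1\subset R_2\subset\Q\cap(0,1)$. We first construct $T$, then treat the ratios inside these sets, and then the ratios outside them.

\subsection{Constructions}

We start with notation for cutting and stacking. The column $G_1$ is $[0,1)$ and has height $h_1=1$. Given $G_n$, of height $h_n$, choose a {\bf height set} $H_n$. This is a set of $r_n\ge2$ nonnegative integers, including $0$, any two of which differ by at least $2h_n$. Cut $G_n$ into $r_n$ subcolumns of equal width and place their bottom levels at the heights in $H_n$. Fill the gaps with spacers and put any number of spacers on top; the result is $G_{n+1}$.

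Moving each level to the one above defines a rank-one transformation $T$ of $X=\bigcup_nG_n$. It preserves Lebesgue measure $\mu$ and, like every rank-one transformation, is ergodic. We discard the null set on which some power of $T$ is undefined. Since $h_{n+1}\ge(2r_n-1)h_n$, we have $\mu(G_{n+1})\ge\frac32\mu(G_n)$, so $\mu(X)=\infty$.

For $x,x'\in G_n$, let $d_n(x,x')$ be the height of $x'$ in $G_n$ minus the height of $x$. The construction gives
\begin{equation}\label{heights}
\begin{gathered}
|d_n(x,x')|<h_n,\qquad d_{n+1}(x,x')-d_n(x,x')\in H_n-H_n,\\
d_n(x,T^jx)=j\quad\text{for fixed $x,j$ and all large $n$.}
\end{gathered}
\end{equation}

We now choose the height sets. Consider the following pairs of polynomials in $t$, where $a,b\in\N$ need not be coprime:
\[
(at,\,bt)\ \text{ for }\tfrac ab\in R_2\cup\{1\},\qquad
(at+1,\,bt),\ (at,\,bt+1)\ \text{ for }\tfrac ab\in R_1.
\]
(The ratio $1$ is there only to make the list nonempty.) Let $(f_n,g_n)$ be a sequence of these pairs in which each occurs infinitely often, and put
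\[
P_n=\{0,\ f_n,\ t^2,\ t^2+g_n\},\qquad D_n=P_n-P_n .
\]
Once $G_n$ is built, take $t_n\in\N$ so large that
\begin{equation}\label{large}
|w(t_n)|\ge 2nh_n
\end{equation}
for each of the finitely many nonconstant polynomials $w=qu-pv$ with $u,v\in D_n$ and $p,q\in\{1,\dots,n\}$. Let $H_n$ be the set of values of $P_n$ at $t_n$. The case $q=1$, $v=0$ of \eqref{large} shows that these four values are at least $2h_n$ apart. This defines $T$.

\subsection{Ergodicity and conservativity of the products}

The first two lemmas hold for any choice of height sets. A {\bf box} of $G_N$ is a product of levels of $G_N$. Boxes are cubes whose sides tend to $0$ as $N\to\infty$. So, by the Lebesgue density theorem, a set of positive measure in $X^k$ fills a proportion as close to $1$ as we like of some box.

Call an integer $j$ a {\bf return time} for $G_n$ if $T^j$ maps at least a quarter of each level of $G_n$ into that same level. For $c,c'\in H_n$, the map $T^{c'-c}$ carries the subcolumn placed at $c$ onto the one placed at $c'$, keeping each point in its level of $G_n$. With four subcolumns, then, every element of $H_n-H_n$ is a return time.

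\begin{lem}[Return Lemma]\label{return}
Let $F\subset X^k$ have positive measure. For all large $n$ and all return times $j_1,\dots,j_k$ for $G_n$, the set $F$ meets its image under $W=T^{j_1}\times\dots\times T^{j_k}$.
\end{lem}

\begin{proof}
Take a box $Q$ of some $G_N$ with $2\mu^k(Q\setminus F)<4^{-k}\mu^k(Q)$. For $n\ge N$ the sides of $Q$ are unions of levels of $G_n$, so $\mu^k(WQ\cap Q)\ge4^{-k}\mu^k(Q)$. Hence $\mu^k(WF\cap F)\ge\mu^k(WQ\cap Q)-2\mu^k(Q\setminus F)>0$.
\end{proof}

Let $U_i$ be the transformation of $X^k$ that applies $T$ to the $i$th coordinate and fixes the others.

\begin{lem}[Invariance Lemma]\label{invariance}
Let $S$ be a transformation of $X^k$. Suppose that for each $i$, every set $F$ of positive measure meets $S^mU_iF$ for some $m\in\Z$. Then $S$ is ergodic.
\end{lem}

\begin{proof}
Let $E$ be $S$-invariant and put $F=E\setminus U_i^{-1}E$. Then $U_iF$ lies in the complement of $E$, hence so does every $S^mU_iF$. Thus $F$ is null. The same applies to the complement of $E$, so $E$ is $U_i$-invariant. By Fubini's theorem and the ergodicity of $T$, the indicator of $E$ does not depend on the $i$th coordinate, up to a null set. As this holds for each $i$, the indicator is constant almost everywhere.
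\end{proof}

For the rest of this section, $p<q$ are natural numbers and $S=T^p\times T^q$.

\begin{thm}\label{positive}
If $\frac pq\in R_2$, then $S$ is conservative. If $\frac pq\in R_1$, then $S$ is ergodic.
\end{thm}

\begin{proof}
By the Return Lemma, a set of positive measure meets its image under $T^{f_n(t_n)}\times T^{g_n(t_n)}$ for all large $n$. If $\frac pq\in R_2$, this map equals $S^{t_n}$ for infinitely many $n$, so $S$ is conservative. If $\frac pq\in R_1$, it equals each of $S^{t_n}U_1$ and $S^{t_n}U_2$ for infinitely many $n$, so the Invariance Lemma applies.
\end{proof}

Both converses rest on the following observation.

\begin{lem}[Degree Lemma]\label{degree}
Let $u,v\in D_n$ and suppose that $qu-pv$ is constant. If $\frac pq\notin R_2$, then $u=v=0$. If $\frac pq\notin R_1$, then $qu-pv=0$.
\end{lem}

\begin{proof}
The set $D_n$ consists of $0$, $\pm f_n$, $\pm g_n$, and quadratics with leading coefficient $\pm1$. Suppose that $u,v$ are not both $0$. Then the leading terms of $qu$ and $pv$ must cancel, so $u$ and $v$ have the same degree and their leading coefficients have ratio $\frac pq\in(0,1)$. This rules out the quadratics. Hence $\frac pq=\frac ab$, where $a\le b$ are the slopes of $f_n$ and $g_n$, and so $\frac pq\in R_2$. If this ratio is not in $R_1$, then $(f_n,g_n)=(at,bt)$. In that case $u$ and $v$ have no constant term, so $qu-pv=0$.
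\end{proof}

\begin{thm}\label{negative}
If $\frac pq\notin R_1$, then $S$ is not ergodic. If $\frac pq\notin R_2$, then $S$ is not conservative.
\end{thm}

\begin{proof}
In both cases $\frac pq\notin R_1$. Suppose that $(x,y)$ and $(x',y')=S^m(x,y)$ lie in $G_q\times G_q$. For $n\ge q$ put
\[
\Delta_n=q\,d_n(x,x')-p\,d_n(y,y').
\]
By \eqref{heights}, $|\Delta_n|<2nh_n$, and $\Delta_n=qpm-pqm=0$ for large $n$. In passing from $n$ to $n+1$, the numbers $d_n(x,x')$ and $d_n(y,y')$ change by $u_n(t_n)$ and $v_n(t_n)$ for some $u_n,v_n\in D_n$. Thus
\[
\Delta_{n+1}=\Delta_n+(qu_n-pv_n)(t_n).
\]
If $\Delta_{n+1}=0$, then $qu_n-pv_n$ is constant by \eqref{large}, hence zero by the Degree Lemma, and so $\Delta_n=0$. By downward induction, $\Delta_n=0$ and $qu_n-pv_n=0$ for all $n\ge q$.

Let $I$ and $TI$ be the two lowest levels of $G_q$. If $(x,y)\in I\times I$, then $(x',y')\notin TI\times I$, since otherwise $\Delta_q=q$. So the invariant set $\bigcup_{m\in\Z}S^m(I\times I)$ is disjoint from $TI\times I$, and $S$ is not ergodic.

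If $\frac pq\notin R_2$, the Degree Lemma gives $u_n=0$ for all $n\ge q$. Then $d_n(x,x')$ does not depend on $n$, so $d_q(x,x')=pm$. When both points lie in $I\times I$, this forces $m=0$. Thus $I\times I$ is wandering, and $S$ is not conservative.
\end{proof}

\subsection{Corollaries}

Theorems~\ref{positive} and~\ref{negative} together give the main theorem.

\begin{cor}[Adams--Silva]\label{main}
For any $R_1\subset R_2\subset\Q\cap(0,1)$ there is a rank-one infinite measure-preserving transformation $T$ such that, for all natural numbers $p<q$, the product $T^p\times T^q$ is
\begin{enumerate}
\item conservative and ergodic if $\frac pq\in R_1$;
\item conservative and not ergodic if $\frac pq\in R_2\setminus R_1$;
\item neither conservative nor ergodic if $\frac pq\notin R_2$.
\end{enumerate}
\end{cor}

Negative exponents and the conservative index, also considered in \cite{AdSi15}, need no new argument.

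\begin{cor}
The transformation $T$ constructed above has infinite conservative index, and {\rm(1)--(3)} also hold for $T^{-p}\times T^q$.
\end{cor}

\begin{proof}
For the first claim, apply the Return Lemma with every $j_i$ equal to $f_n(t_n)$. For the second, use the return time $-f_n(t_n)$ in place of $f_n(t_n)$ in Theorem~\ref{positive}. This replaces $U_1$ by $U_1^{-1}$, which does not affect the proof of the Invariance Lemma. In Theorem~\ref{negative}, use $d_n(x',x)$ in place of $d_n(x,x')$.
\end{proof}

\noindent{\bf Remark:} The examples can be taken inside the family $\mathcal V$ of \cite{AdSi15}. In the notation of that paper, the three gaps are $p_n=f_n(t_n)$, $\ell_n=t_n^2-f_n(t_n)$ and $q_n=g_n(t_n)\ge p_n$. The growth conditions defining $\mathcal V$ hold once $t_n$, and then the number of spacers on top, are large enough. Our proof puts no upper bound on either.

\section{Ergodic Index}

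We now let the number of subcolumns vary. As in \cite{KaPa63,AdSi15}, a series decides which Cartesian powers are ergodic.

\subsection{Constructions}

Let $r_n\ge3$ be any sequence of integers. In this section $t_n=2h_n$ and $s_n=2t_n+1$, and $T$ is the transformation with height sets
\[
H_n=\{0,\ s_n,\ 2s_n,\ \dots,\ (r_n-2)s_n\}\cup\{t_n\}.
\]
Write $T_k$ for its $k$-fold Cartesian power. For $x\in G_n$, let $c_n(x)\in H_n$ be the height at which the subcolumn containing $x$ is placed. For $z\in G_n^k$, let $c_n(z)=(c_n(z_1),\dots,c_n(z_k))$. On a box of $G_N$ with normalized measure, the vectors $c_n(z)$, $n\ge N$, are independent, and $c_n(z)$ is uniformly distributed on $H_n^k$.

\subsection{Characterization of the ergodic index}

\begin{thm}\label{index}
The transformation $T$ has infinite conservative index. For $k\ge2$, the power $T_k$ is ergodic if and only if $\sum_nr_n^{-k}=\infty$.
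\end{thm}

\begin{proof}
Adding $s_n$ sends $r_n-2\ge r_n/3$ elements of $H_n$ into $H_n$. So $s_n$ is a return time for $G_n$, and every $T_k$ is conservative by the Return Lemma.

\smallskip
\noindent{\bf The divergent case.} By symmetry it is enough to check the hypothesis of the Invariance Lemma for $i=1$. Let $F\subset X^k$ have positive measure, and take a box $Q$ of some $G_N$ more than half filled by $F$. Put
\[
\alpha_n=(t_n,0,\dots,0),\qquad\beta_n=(s_n,t_n,\dots,t_n).
\]
By the Borel--Cantelli lemma, almost every $z\in Q$ has a least $n\ge N$ with $c_n(z)\in\{\alpha_n,\beta_n\}$. Put $z$ in $A_n$ or $B_n$ according as $c_n(z)$ is $\alpha_n$ or $\beta_n$. These sets partition $Q$ up to a null set, so $F$ fills more than half of some $A_n\cup B_n$.

Since $\beta_n-\alpha_n=(t_n+1,t_n,\dots,t_n)$, the map $W=T_k^{t_n}U_1$ carries $\{c_n=\alpha_n\}$ onto $\{c_n=\beta_n\}$, keeping each coordinate in its level of $G_n$. Therefore $WA_n=B_n$. The subsets $W(F\cap A_n)$ and $F\cap B_n$ of $B_n$ have measures adding up to more than $\mu^k(B_n)$, so $F$ meets $WF$.

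\smallskip
\noindent{\bf The convergent case.} Choose $N\ge2$ with $\sum_{n\ge N}(3/r_n)^k<1$, and let $I$ be the bottom level of $G_N$. The set
\[
Z=\{z\in I^k:\ c_n(z)\notin\{0,t_n,s_n\}^k\text{ for all }n\ge N\}
\]
has positive measure. Let $z\in Z$, and suppose that $z'=T_k^mz$ lies in $G_N^k$. We claim that for each $n\ge N$ the number $d_n(z_i,z_i')$ does not depend on $i$.

For large $n$ it equals $m$. Assume the claim for $n+1$. By \eqref{heights}, the increments
\[
e_i=d_{n+1}(z_i,z_i')-d_n(z_i,z_i')=c_n(z_i')-c_n(z_i)
\]
differ from one another by less than $2h_n=t_n$. The nonnegative elements of $H_n-H_n$ form an initial segment of the sequence
\[
0,\ t_n,\ t_n+1,\ s_n,\ 2s_n-t_n,\ 2s_n,\ 3s_n-t_n,\ 3s_n,\ \dots,
\]
so two distinct elements of $H_n-H_n$ at distance less than $t_n$ have absolute values $t_n$ and $t_n+1$. As $z\in Z$, some $i$ has $c_n(z_i)\ge2s_n$, and for this $i$ either $e_i=0$ or $|e_i|\ge s_n$. Hence all the increments equal $e_i$, which proves the claim for $n$.

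The claim for $n=N$ shows that $z'\notin TI\times I^{k-1}$. So the invariant set $\bigcup_{m\in\Z}T_k^mZ$ is disjoint from this box, and $T_k$ is not ergodic.
\end{proof}

\begin{cor}[Adams--Silva]
For each $k\in\N$ there is a rank-one infinite measure-preserving transformation with ergodic index $k$ and infinite conservative index.
\end{cor}

\begin{proof}
Take $r_n=\lceil n^{1/k}\rceil+2$. Then $\sum r_n^{-k}$ diverges and $\sum r_n^{-k-1}$ converges. Apply Theorem~\ref{index}, recalling for $k=1$ that $T$ itself is ergodic.
\end{proof}

\end{document}
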